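\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def \d {\delta}
\def \s {\sigma}
\def \m {\mathfrak m}
\def \OO {\mathcal O}
\def \ACFA {\mathrm{ACFA}}

\title{A short proof that DCF$_p$A exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ino and Le\'on S\'anchez showed that the theory of fields of characteristic $p>0$ with a derivation and a commuting endomorphism has a model-companion, DCF$_p$A. We give a short proof, in which the difference field is built first and the derivation is added afterwards. At a smooth zero of a system of difference equations, adding the derivation is a linear problem, and its solvability is definable in ACFA. The resulting axioms work in all characteristics at once.
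\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a model-complete theory $T$, let $T_\s$ be the theory of its models with an automorphism. Following Chatzidakis and Pillay \cite{CP}, the model-companion of $T_\s$, if there is one, is called $TA$. Among theories of fields, $TA$ has been constructed for algebraically closed fields \cite{CH,Mac}, for separably closed fields \cite{Ch}, and for differentially closed fields of characteristic zero with one or several derivations \cite{Bu,LS}. The subject of this note is the case $T=\,$DCF$_p$ with $p>0$, which was settled by Ino and Le\'on S\'anchez \cite{ILS}.

\smallskip

Call $(K,\d,\s)$ a \emph{differential-difference field} if $\d$ is a derivation of the field $K$ and $\s$ is an endomorphism of $K$ commuting with $\d$. (Without commutativity there is no model-companion in positive characteristic \cite{Pie}.) We reprove the existence theorem of \cite{ILS}, with new axioms, in the following form.

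\begin{theorem}\label{main}
The theory of differential-difference fields, with no characteristic specified, has a model-companion. For each prime $p$, the same holds for differential-difference fields of characteristic $p$, and their model-companion is \textup{DCF}$_p$\textup{A}.
\end{theorem}

The only earlier proof in positive characteristic that we know of is the one in \cite{ILS}. Among the later general results on fields with operators, \cite{Go} covers derivations commuting with a finite group of automorphisms, while \cite{DLS} leaves the addition of a commuting automorphism open. The proof in \cite{ILS} starts from a finite part of the array $(\d^i\s^ja)$, called a $dd$-kernel, and fills in the rest one entry at a time. To control the inseparable steps it uses two finiteness theorems on leaders, two extension theorems for $dd$-kernels, and three lemmas of Chatzidakis \cite{Ch} on separable difference extensions. Bounds for polynomial ideals then show that the axioms are first-order.

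\smallskip

None of these is needed here. We use only the two basic theorems on ACFA, the theory of existentially closed difference fields, and textbook commutative algebra. (Wood's theorem on DCF$_p$ enters at the very end, to identify the companion with DCF$_p$A.) There are three steps.

\begin{enumerate}
\item[(i)] If a derivation of a difference field commutes with $\s$ on a difference subfield, then it can be modified off that subfield so as to commute with $\s$ on an extension. The generic modification is canonical, so $\s$ extends to it automatically (Proposition~\ref{prolong}).
\smallskip
\item[(ii)] A finitely generated separable difference field extension is locally cut out by equations whose transforms have independent differentials (Proposition~\ref{present}). Conversely, such equations always cut out a difference field (Lemma~\ref{branch}).
\smallskip
\item[(iii)] Both this independence and the existence of a suitable derivation amount to the solvability of linear difference equations. They are therefore first-order conditions in ACFA, and no bounds have to be computed.
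\end{enumerate}

Several of the ideas come from elsewhere. The axioms have the shape of the geometric axioms for differentially closed fields of Pierce and Pillay \cite{PP}, and of their versions in characteristic $p$ \cite{Kow,Pie}. Step (i) is a coordinate-free form of the generic prolongation of a differential kernel \cite{Lando}; compare \cite{MS}. Step (ii) begins with Cohn's limit degree argument \cite{Cohn}, which is used for similar purposes in \cite[\S2.1]{To} and \cite[Lemma B.4]{TW}. A generic smoothness theorem for difference schemes appears in \cite{To}, and Jacobian matrices of transforms are studied, in characteristic zero, in \cite{Wang}. Our smoothness condition takes the place of the conditions on separating transcendence bases in \cite{Ch,ILS}.

\smallskip

Section~\ref{preli} lists the facts we quote and carries out step (i). Section~\ref{smooth} treats step (ii). In Section~\ref{pairs} we define the systems that occur in the axioms and show that they have solutions. Theorem~\ref{main} is proved in Section~\ref{companion}.

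\medskip

\noindent {\bf Conventions.} The characteristic is arbitrary and tuples are finite. As in \cite{CH}, a \emph{difference field} is a field with an automorphism. In a differential-difference field $\s$ need not be onto; when it is, we call the field \emph{inversive}. Over inversive fields we allow $\s^{-1}$ in equations, since it can be removed by applying a power of $\s$.

\section{Some preliminaries}\label{preli}

We first state the results that we quote.

\begin{fact}\cite[(1.1) and (1.3)]{CH}\label{acfa}
\begin{enumerate}
\item The theory of difference fields has a model-companion, $\ACFA$.
\item If $K$ is a separably closed difference field, then any two models of $\ACFA$ extending $K$ are elementarily equivalent over $K$.
\end{enumerate}
\end{fact}

Part (2) is usually stated for algebraically closed $K$. The version above follows, because $K^{\mathrm{alg}}$ is purely inseparable over $K$ and so carries only one extension of $\s$.

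\begin{fact}\label{jac}
Let $c=(c_1,\dots,c_N)$ be a tuple from an extension of a field $k$. Let $(\OO,\m)$ be the localisation of $k[t_1,\dots,t_N]$ at the ideal of $c$, and let $J$ be the set of $j$ such that $c_j$ is algebraic over $k(c_1,\dots,c_{j-1})$.
\begin{enumerate}
\item $\OO$ is regular and $\dim_{k(c)}\m/\m^2=|J|$. For $j\in J$, let $f_j\in k[t_1,\dots,t_j]$ be such that $f_j(c_1,\dots,c_{j-1},t_j)$ is a minimal polynomial, not necessarily monic, of $c_j$ over $k(c_1,\dots,c_{j-1})$. Then the $f_j$ generate $\m$.
\item Polynomials in $\m$ with linearly independent gradients at $c$ are linearly independent in $\m/\m^2$, and they generate a prime ideal of $\OO$.
\item If $k(c)/k$ is separable, then polynomials in $\m$ that are linearly independent in $\m/\m^2$ have linearly independent gradients at $c$.
\end{enumerate}
\end{fact}

In (1), the $f_j$ generate $\m$ by induction on $N$, and their number is $N-\operatorname{trdeg}_kk(c)=\dim\OO$. Parts (2) and (3) are the Jacobian criterion; see \cite[Theorems 14.2, 14.3, 25.2 and 26.9]{Mat}.

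\smallskip

A differential field is \emph{differentially perfect} if it has characteristic zero, or if it has characteristic $p$ and each of its constants is a $p$-th power. The next lemma is classical \cite[\S II.3]{Kol}.

\begin{lemma}\label{sep}
Every differential field extension $L$ of a differentially perfect field $K$ is separable over $K$.
\end{lemma}
\begin{proof}
In characteristic $p$ we must show that $K$ and $L^p$ are linearly disjoint over $K^p$. Given $K$-linearly dependent elements of $L^p$, take a shortest relation $\sum c_ib_i^p=0$ among them, with $c_1=1$. The relation $\sum \d(c_i)b_i^p=0$ is shorter. So the $c_i$ are constants, and they lie in $K^p$.
\end{proof}

Call a set $S$ of polynomials of degree at most one \emph{consistent} if $1$ is not in its linear span. This property is unaffected by extending the coefficient field. It holds if $S$ has a common zero in some field extension, and also if the members of $S$ have linearly independent linear parts.

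\begin{lemma}\label{linear}
Let $E$ be a difference field and $Z$ a set of variables. Extend $\s$ to $E[Z]$ by means of a permutation of $Z$. Let $S\subseteq E[Z]$ be a consistent set of polynomials of degree at most one, with $\s(S)=S$. Then there are a difference field extension $E'$ of $E$, purely transcendental as a field extension, and a common zero $\zeta:Z\to E'$ of $S$ such that $\zeta\s=\s\zeta$.
\end{lemma}
\begin{proof}
The space of polynomials of degree at most one has a basis $\{1\}\sqcup Z_1\sqcup Z_2$ in which $Z_1$ is a basis of the span of $S$. Then $Z_1\sqcup Z_2$ is another system of variables for $E[Z]$, so $E[Z]/(S)\cong E[Z_2]$. As $\s(S)=S$, this domain inherits the automorphism $\s$. Let $E'$ be its fraction field and let $\zeta(z)$ be the class of $z$.
\end{proof}

\begin{proposition}\label{prolong}
Let $A\subseteq B$ be difference fields and let $D$ be a derivation from $B$ into a field extension of $B$. Suppose that $D(A)\subseteq B$ and that $D\s=\s D$ on $A$. Then $B$ is a difference subfield of an inversive differential-difference field whose derivation agrees with $D$ on $A$.
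\end{proposition}
\begin{proof}
Take a variable $z_b$ for each $b\in B$, set $\s(z_b)=z_{\s b}$, and let $S$ consist of
$$z_{b+c}-z_b-z_c,\qquad z_{bc}-bz_c-cz_b,\qquad z_a-Da\qquad (b,c\in B,\ a\in A).$$
The zeros of $S$ are the derivations on $B$ that agree with $D$ on $A$. One of them is $D$, so $S$ is consistent. The hypotheses also give $\s(S)=S$. Lemma~\ref{linear} now provides a purely transcendental difference field extension $B'$ of $B$ and a derivation $D':B\to B'$ that commutes with $\s$ and agrees with $D$ on $A$.

Since $B'/B$ is purely transcendental, $D'$ extends to a derivation of $B'$. Thus $(B,B',D')$ satisfies the hypotheses placed on $(A,B,D)$. Iterating, we get difference fields $A\subseteq B\subseteq B'\subseteq\cdots$ and derivations $A\to B$, $B\to B'$, \dots, each commuting with $\s$ and extending the previous one. Take the union.
\end{proof}

The following corollary is contained in \cite[Lemma 2.4 and Corollary 2.9]{ILS}. Proposition~\ref{prolong} gives it a quick proof.

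\begin{corollary}\label{basic}
Every differential-difference field has an inversive extension. An existentially closed one is inversive, separably closed and differentially perfect.
\end{corollary}
\begin{proof}
The direct limit of the differential fields $K\xrightarrow{\s}K\xrightarrow{\s}\cdots$ is an inversive extension of $K$. Suppose now that $K$ is existentially closed; it is then inversive. Extend $\s$ and $\d$ to the separable closure of $K$. The extension of $\d$ is unique, so it equals $\s^{-1}\d\s$. Hence the separable closure is a differential-difference extension, and it must equal $K$.

Finally, assume that the characteristic is $p>0$ and let $C$ be the field of constants. As $K^p\subseteq C=\s(C)$, the field $B=C^{1/p}$ is a difference field extension of $K$. If $(c_i)_i$ is a $p$-basis of $C$ over $K^p$, then $B\cong K[(t_i)_i]/(t_i^p-c_i)_i$, so $\d$ extends to $B$ by $t_i\mapsto0$. By Proposition~\ref{prolong} with $A=K$, some differential-difference extension of $K$ contains $B$. Every element of $C$ has a $p$-th root there, and hence in $K$.
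\end{proof}

\section{On smooth systems of difference equations}\label{smooth}

In this section $K$ is a difference field, and there is no derivation. For $x=(x_1,\dots,x_n)$, let $K\{x\}$ be the polynomial ring over $K$ in the variables $\s^ix_l$, $i\in\mathbb Z$, with its natural automorphism $\s$. The \emph{transforms} of a tuple $F=(F_1,\dots,F_m)$ from $K\{x\}$ are the $\s^iF_j$ with $i\in\mathbb Z$, and $[F]$ is the ideal they generate.

Let $a$ be an $n$-tuple from a difference field extension of $K$. We write $K\langle a\rangle=K(\s^ia:i\in\mathbb Z)$ and $I(a)=\{f\in K\{x\}:f(a)=0\}$. The ideal $I(a)$ is prime and $\s(I(a))=I(a)$. The \emph{differential} of $f\in K\{x\}$ at $a$ is the linear form
$$d_af=\sum_{i,l}\frac{\partial f}{\partial(\s^ix_l)}(a)\,\s^iz_l\ \in\ K\langle a\rangle\{z\},$$
whose coefficients make up the gradient of $f$. Note that $d_a(\s f)=\s(d_af)$.

\begin{definition}
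Suppose that $F(a)=0$.
\begin{enumerate}
\item $F$ is \emph{smooth at $a$} if the forms $d_a(\s^iF_j)$, for $i\in\mathbb Z$ and $1\leq j\leq m$, are linearly independent over $K\langle a\rangle$.
\item $F$ \emph{presents} $a$ if for every $f\in I(a)$ there is $g\in K\{x\}\setminus I(a)$ with $gf\in[F]$.
\end{enumerate}
\end{definition}

\subsection{On smooth zeros}
Smoothness involves infinitely many forms, but in a model of ACFA a single formula expresses it.

\begin{lemma}\label{onto}
Let $K\subseteq U\models\ACFA$ and let $a\in U^n$ be a zero of $F$. Then $F$ is smooth at $a$ if and only if the map $d_aF:U^n\to U^m$ is surjective.
\end{lemma}
\begin{proof}
Suppose that $F$ is smooth at $a$, and let $w\in U^m$. The transforms of $d_aF-w$ have independent linear parts, so they form a consistent set. By Lemma~\ref{linear}, the equation $d_aF(z)=w$ has a solution in a difference field extension of $U$, and hence in $U$.

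Conversely, suppose that $d_aF$ is surjective and that $\sum c_{ij}\,\s^i(d_aF_j)=0$. Then the difference polynomial $\sum c_{ij}\,\s^iy_j$ vanishes on all of $U^m$. As $U$ is existentially closed in the fraction field of $U\{y\}$, all the $c_{ij}$ are zero.
\end{proof}

\begin{lemma}\label{branch}
Suppose that $F$ is smooth at $a$, and let $G\in K\{x\}$ with $G(a)\neq0$. Then $F$ presents some tuple $b$, from a difference field extension of $K$, with $G(b)\neq0$.
\end{lemma}
\begin{proof}
Let $R$ be the quotient of the localisation $K\{x\}_{I(a)}$ by the ideal generated by $[F]$. It is the direct limit of the rings $K[Y]_{I(a)\cap K[Y]}/(\Phi)$, where $Y$ is a finite set of variables and $\Phi\subseteq K[Y]$ is a finite set of transforms of $F$. These rings are domains by Fact~\ref{jac}(2), so $R$ is a domain. Since $\s$ maps each of $I(a)$ and $[F]$ onto itself, the fraction field of $R$ is a difference field extension of $K$.

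Let $b$ be the image of $x$, so that $F(b)=0$. Every $g\notin I(a)$ becomes a unit of $R$, and so $g(b)\neq0$. In particular $G(b)\neq0$. If $f(b)=0$, then $gf\in[F]$ for some $g\notin I(a)$, by the definition of $R$. Hence $F$ presents $b$.
\end{proof}

\subsection{On separable difference extensions}
We now show that separable extensions have smooth presentations.

\begin{proposition}\label{present}
Suppose that $K\langle a\rangle/K$ is separable. Then, for some $k\geq1$, the tuple $a^*=(a,\s a,\dots,\s^{k-1}a)$ is presented by a tuple $F$ that is smooth at $a^*$.
\end{proposition}
\begin{proof}
List the elements $\s^ia_l$, for $i\geq0$, in the lexicographic order of $(i,l)$. Let $e(i,l)\in\{1,2,\dots,\infty\}$ be the degree of $\s^ia_l$ over the field generated over $K$ by the earlier terms. Applying $\s$ to a minimal polynomial shows that $e(i+1,l)\leq e(i,l)$. So there is $k\geq1$ such that $e(i,l)=e(k,l)$ for all $i\geq k$ and all $l$.

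Now form the same list for $a^*$. For $i\geq1$, the block $\s^ia^*$ consists of terms that have already appeared, which have degree $1$, followed by the terms $\s^{i+k-1}a_l$, which have degrees $e(k,l)$. So, after renaming $a^*$ as $a$, we have
\begin{equation}\label{stable}
e(i,l)=e(1,l)\quad\text{for all $i\geq1$ and all $l$},
\end{equation}
and we must find $F$ for $a$ itself.

Let $(\OO_i,\m_i)$ be the localisation of $K[x,\s x,\dots,\s^ix]$ at the ideal of $(a,\s a,\dots,\s^ia)$. It is a subring of $K\{x\}_{I(a)}$, and its residue field is separable over $K$. By \eqref{stable}, for $j\geq0$ the map $\s^j$ takes a minimal polynomial of $\s a_l$ over the earlier terms to one of $\s^{j+1}a_l$. Thus \eqref{stable} and Fact~\ref{jac}(1) give:
\begin{enumerate}
\item[(a)] $\dim\m_i/\m_i^2$ is an affine function of $i\geq0$;
\item[(b)] for $i\geq1$, the ideal $\m_i$ is generated by $\m_1,\s(\m_1),\dots,\s^{i-1}(\m_1)$.
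\end{enumerate}

Choose a tuple $P$ from $K[x]$ that gives a basis of $\m_0/\m_0^2$. By Fact~\ref{jac}(3), its entries have independent differentials at $a$. The same is then true of $(P,\s P)$, because $P$ and $\s P$ involve disjoint sets of variables. By Fact~\ref{jac}(2), there is a tuple $Q$ from $K[x,\s x]$ such that $(P,\s P,Q)$ gives a basis of $\m_1/\m_1^2$. By Nakayama's lemma $(P,\s P,Q)$ generates $\m_1$. So, by (b), for each $i\geq1$ the tuple
$$\Phi_i=(P,\s P,\dots,\s^iP,\ Q,\s Q,\dots,\s^{i-1}Q)$$
generates $\m_i$. Its length $(i+1)|P|+i|Q|$ is an affine function of $i$, and this function agrees with $\dim\m_i/\m_i^2$ at $i=0$ and $i=1$. By (a) the two agree for all $i$. Hence $\Phi_i$ gives a basis of $\m_i/\m_i^2$, and by Fact~\ref{jac}(3) its entries have independent differentials at $a$.

Set $F=(P,Q)$. A power of $\s$ moves any finite family of transforms of $F$ into some $\Phi_i$, so $F$ is smooth at $a$. Likewise, a power of $\s$ moves any $f\in I(a)$ into some $\m_i$, which is generated by $\Phi_i$. As $I(a)$ and $[F]$ are invariant under $\s^{\pm1}$, it follows that $F$ presents $a$.
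\end{proof}

\begin{example}
Smoothness allows inseparable steps in both directions. In characteristic $p$, the tuple $F=(\s x_1-x_1^p,\ x_2-(\s x_2)^p)$ has differential $(\s z_1,z_2)$, so it is smooth at all its zeros. Yet for a zero $a$ with algebraically independent coordinates, $K(a,\s a)$ is inseparable over both $K(a)$ and $K(\s a)$.
\end{example}

\section{Admissible pairs and their realisations}\label{pairs}

Throughout this section $(K,\d,\s)$ is an inversive, separably closed differential-difference field. For a difference polynomial $f$ over $K$, let $f^\d$ be the result of applying $\d$ to its coefficients, and put
$$\tau_af=d_af+f^\d(a).$$
Since $\d$ and $\s$ commute on $K$, we have $\tau_a(\s f)=\s(\tau_af)$. If $a$ comes from an inversive differential-difference extension of $K$, then the chain rule reads
\begin{equation}\label{chain}
\d(f(a))=\tau_af(\d a).
\end{equation}

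\begin{definition}\label{adm}
Let $x$ and $y$ be $n$-tuples of variables, $F$ an $m$-tuple from $K\{x,y\}$, and $G\in K\{x,y\}$. Let $U$ be a model of $\ACFA$ extending $(K,\s)$. A zero $a=(u,v)\in U^n\times U^n$ of $F$ is \emph{good} if
\begin{enumerate}
\item[(G1)] the map $d_aF:U^{2n}\to U^m$ is surjective, and
\item[(G2)] there is $w\in U^n$ with $\tau_aF(v,w)=0$.
\end{enumerate}
The pair $(F,G)$ is \emph{admissible} if the system $F=0$, $G\neq0$ has a solution in $U$ and all its solutions in $U$ are good.
\end{definition}

No derivation on $U$ is involved. Admissibility is a first-order statement about the difference field $U$, whose parameters are the coefficients of $F$, $F^\d$ and $G$. By Fact~\ref{acfa}(2), it does not depend on the choice of $U$.

\begin{proposition}\label{realise}
If $(F,G)$ is admissible, then some inversive differential-difference extension of $K$ contains a tuple $u$ with $F(u,\d u)=0$ and $G(u,\d u)\neq0$.
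\end{proposition}
\begin{proof}
By (G1) and Lemma~\ref{onto}, $F$ is smooth at some solution of $F=0$, $G\neq0$. So, by Lemma~\ref{branch}, $F$ presents a tuple $b=(u,v)$ with $G(b)\neq0$. Let $U$ be a model of $\ACFA$ extending $B=K\langle b\rangle$. Admissibility holds in this model too, so there is $w\in U^n$ with $\tau_bF(v,w)=0$.

Define $D:K\{x,y\}\to U$ by $Df=\tau_bf(v,w)$. This map is additive, extends $\d$, commutes with $\s$, sends $x$ to $v$, and satisfies
$$D(fg)=f(b)\,Dg+g(b)\,Df.$$
As $F(b)=0$ and $DF=0$, it vanishes on $[F]$. Given $f\in I(b)$, choose $g$ with $g(b)\neq0$ and $gf\in[F]$. Then $0=D(gf)=g(b)\,Df$, so $Df=0$.

Therefore $D$ induces a derivation $B\to U$ that extends $\d$, commutes with $\s$, and sends $u$ to $v$. It maps $A=K\langle u\rangle$ into $B$. By Proposition~\ref{prolong}, $B$ lies in an inversive differential-difference extension of $K$ in which $\d u=v$.
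\end{proof}

\begin{example}
Condition (G1) cannot be dropped. The only zero of $F=(x^2,\,y-1)$ is $(0,1)$, and it satisfies (G2) with $w=0$. But $u^2=0$, $\d u=1$ has no solution in a differential field.
\end{example}

\section{The model-companion}\label{companion}

We can now describe the existentially closed models.

\begin{theorem}\label{axioms}
A differential-difference field $(K,\d,\s)$ is existentially closed if and only if
\begin{enumerate}
\item $K$ is inversive, separably closed and differentially perfect, and
\item for every admissible pair $(F,G)$ over $K$ there is a tuple $c$ from $K$ with $F(c,\d c)=0$ and $G(c,\d c)\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
($\Rightarrow$) This follows from Corollary~\ref{basic} and Proposition~\ref{realise}.

\smallskip

($\Leftarrow$) Consider a quantifier-free formula over $K$ that is realised by a tuple $u$ in an extension $L$. By Corollary~\ref{basic} we may take $L$ inversive. Since $\d$ and $\s$ commute, after introducing new variables for the higher derivatives we may assume that the formula is $\phi(x,\d x)$, where $\phi(x,y)$ is a quantifier-free formula over $K$ in the language of difference rings.

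Put $v=\d u$ and $a=(u,v)$. By Lemma~\ref{sep}, $K\langle a\rangle/K$ is separable. Take $k$ as in Proposition~\ref{present}, and replace $u$ by $(u,\s u,\dots,\s^{k-1}u)$, adding dummy variables to $\phi$. Up to the order of the coordinates, this replaces $a$ by $a^*$. So we may assume that $a$ is presented by a tuple $F$ that is smooth at $a$.

\medskip

\noindent\underline{\bf Claim.} Let $K\subseteq U\models\ACFA$. Let $a'$ be a zero of $F$ in $U$ such that $g(a')\neq0$ for all $g\in K\{x,y\}\setminus I(a)$. Then $a'$ satisfies $\phi$ and is good.

\begin{proof}[Proof of Claim]
If $f\in I(a)$, then $gf\in[F]$ for some $g\notin I(a)$, and so $f(a')=0$. Hence $I(a')=I(a)$, and we may identify $a'$ with $a$ and $K\langle a'\rangle$ with $K\langle a\rangle$. Then $\phi(a')$ holds, and (G1) follows from Lemma~\ref{onto}.

The transforms of $\tau_aF(v,z)$ are polynomials of degree at most one in $K\langle a\rangle\{z\}$. By \eqref{chain} they have the common zero $z=\d v$ in $L$. So they form a consistent set over $K\langle a\rangle$, and therefore over $U$. By Lemma~\ref{linear}, $\tau_aF(v,z)=0$ has a solution in a difference field extension of $U$, and hence in $U$. This is (G2).
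\end{proof}

The conclusion of the Claim is a first-order condition on $a'$ with parameters in $K$. By compactness, applied to $\ACFA$ together with the diagram of $(K,\s)$, finitely many of the inequations $g\neq0$ suffice to imply it. Let $G$ be the product of these $g$. Then, in every model of $\ACFA$ extending $K$, all solutions of $F=0$, $G\neq0$ satisfy $\phi$ and are good. In a model extending $(L,\s)$, the tuple $a$ is such a solution. Thus $(F,G)$ is admissible. By (2) the system has a solution $(c,\d c)$ in $K$. As $\phi$ is quantifier-free, $\phi(c,\d c)$ holds in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The theory of differential-difference fields is inductive, with or without a specified characteristic. So it has a model-companion provided that the conditions of Theorem~\ref{axioms} are first-order. This is clear for (1), where differential perfection takes one axiom for each prime.

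Assume (1). Fix the numbers $n$ and $m$ and the monomials allowed in $F$ and $G$, and write $(F_s,G_s)$ for the pair with tuple of coefficients $s$. Writing out Definition~\ref{adm} gives a formula $\theta(s,s')$ of difference rings, independent of $K$, with the following property. For $e$ from $K$, the pair $(F_e,G_e)$ is admissible if and only if $\theta(e,\d e)$ holds in every model of $\ACFA$ extending $K$. By compactness, this happens if and only if $K\models\psi(e,\d e)$ for some existential formula $\psi(s,s')$ of difference rings such that $\ACFA\vdash\forall s\,\forall s'\,(\psi\to\theta)$. Hence (2) is expressed by the sentences
$$\forall s\,\Big(\psi(s,\d s)\to\exists x\,\big(F_s(x,\d x)=0\ \wedge\ G_s(x,\d x)\neq0\big)\Big),$$
taken over all choices of $n$, $m$ and the monomials, and all such $\psi$.

\smallskip

It remains to identify the companion in characteristic $p>0$ with DCF$_p$A, and here we argue as in \cite{ILS}. By Wood's theorem \cite{Wood73,Wood76}, DCF$_p$ is the model-completion of the theory of differentially perfect fields of characteristic $p$. Let $(K,\d,\s)$ be existentially closed, and let $N$ be a strongly $|K|^+$-homogeneous model of DCF$_p$ extending $(K,\d)$. By Corollary~\ref{basic}, $\s$ is an automorphism of a differentially perfect subfield of $N$. It is therefore a partial elementary map, and it extends to an automorphism of $N$. So every differential-difference field of characteristic $p$ embeds in a model of $(\mathrm{DCF}_p)_\s$. The two theories thus have the same universal consequences, and hence the same model-companion.
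\end{proof}

\begin{remark}
In characteristic zero, Theorem~\ref{axioms} axiomatises the theory DCF$_0$A of \cite{Bu}. Since one set of axioms serves for all characteristics, compactness shows that each sentence provable in DCF$_0$A is provable in DCF$_p$A for all sufficiently large $p$.
\end{remark}

\end{document}
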